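\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonsingular Black Holes from Inhomogeneous Dust Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical dust collapse is studied on a brane with a timelike extra dimension, without assuming that the star is homogeneous. When the bulk Weyl tensor carries no energy across the dust shells, the brane equations reduce to one closed equation of Tolman-Bondi type. We prove that its solution is smooth for all time, for every positive density profile, velocity profile and binding energy: neither a central singularity nor a shell crossing ever forms. Each such star is matched to a vacuum brane exterior. For marginally bound stars, and for unbound stars whose energy grows outward, the whole spacetime is asymptotically flat, globally hyperbolic, causally geodesically complete and of bounded curvature. An open set of these stars forms trapped surfaces, and the exterior can be chosen so that distant observers see a black hole for any prescribed length of time.
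\end{abstract}

\maketitle

{\it Introduction} -
The standard picture of black hole formation goes back to the homogeneous dust ball of Oppenheimer and Snyder \cite{os}, which crosses its Schwarzschild radius and is then crushed to a point. An inhomogeneous ball can become singular in two ways. A shell may reach zero radius, or neighboring shells may run into each other. The density and the curvature diverge in both cases \cite{hl}, so a theory of nonsingular collapse has to prevent both.

Several corrections to General Relativity make the homogeneous ball bounce. Maier and Soares \cite{ms} obtained a bounce on a brane with a timelike extra dimension \cite{ss}, and loop quantum gravity leads to the same Friedmann equation \cite{lmyz}. In the loop model, however, homogeneity is essential: every sufficiently inhomogeneous marginally bound star develops a shell crossing \cite{fhw}. On the brane, the most complete treatment so far \cite{sengupta} is still confined to homogeneous stars, and it establishes completeness only for the dust worldlines.

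Here we remove the assumption of homogeneity. We show that the brane correction, which depends on the local density, prevents both kinds of singularity for all Tolman-Bondi data of positive density. No smallness or monotonicity condition is needed. We then find the late-time behavior of stars that are not bound, attach a vacuum exterior, and prove that all causal geodesics of the resulting spacetime are complete and that there is no Cauchy horizon. The three results are stated as (I), (II) and (III) after their proofs. Their limitations, and their relation to other work, are discussed in the last section. We set $G_N=c=1$.

{\it The Model} -
For conserved dust of density $\rho$ and velocity $u^a$, on a brane of tension $\sigma<0$ and zero effective cosmological constant, the projected field equations are \cite{sms,ss}
\begin{equation}
G_{ab}=8\pi\rho u_au_b-\frac{4\pi\rho^2}{|\sigma|}(g_{ab}+2u_au_b)-{\cal E}_{ab},
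\label{sms}
\end{equation}
where ${\cal E}_{ab}$ is the traceless projection of the bulk Weyl tensor. The Ricci scalar therefore obeys
\begin{equation}
{\cal R}=8\pi\rho\,\big(1+\rho/|\sigma|\big).
\label{trace}
\end{equation}
Conversely, given (\ref{trace}), Eq.~(\ref{sms}) defines a traceless ${\cal E}_{ab}$, whose divergence equation is the Bianchi identity. A vacuum region must have ${\cal R}=0$. The static exterior of \cite{ms} has ${\cal R}=-9M^2/(2\pi|\sigma|R^6)$ and so is not a vacuum solution, as the no-go theorem of \cite{bgm} leads one to expect. It will be replaced below.

Equation (\ref{sms}) needs one condition on ${\cal E}_{ab}$ to become a closed system. Following Casadio and Germani \cite{cg}, we assume that there is no Weyl energy flux in the rest frame of the dust. This holds in the interior of \cite{ms}. For the comoving metric $-dt^2+X^2dr^2+R^2d\Omega^2$ the assumption reads $G_{tr}=0$, that is $\partial_t(R'/X)=0$, where a prime denotes $\partial_r$. Hence
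\begin{equation}
ds^2=-dt^2+\frac{R'^2\,dr^2}{1+E(r)}+R^2d\Omega^2 ,
\label{ltb}
\end{equation}
and conservation of the dust gives $\rho=m'/(4\pi R^2R')$ with $m=m(r)$.

We label the shells by $R(0,r)=r$, $0\le r\le r_s$. The data are the initial density $\rho_0>0$, the energy $E>-1$ and the velocity $\dot R(0,r)$. The functions $\rho_0$, $E/r^2$ and $\dot R(0,r)/r$ are smooth and even in $r$, and otherwise arbitrary. The mass of the star is $M=m(r_s)$.

The metric (\ref{ltb}) has
\[
{\cal R}=\frac{2}{R^2R'}\big[R^2\ddot R+R(\dot R^2-E)\big]' .
\]
Integrating (\ref{trace}) from the center, we obtain
\begin{equation}
R^2\ddot R+R(\dot R^2-E)={\cal M}\equiv m+\frac{1}{|\sigma|}\int_0^r\rho\,dm .
\label{main}
\end{equation}
Let $\bar\rho=3m/(4\pi R^3)$ be the mean density. The Cauchy-Schwarz inequality gives
\begin{equation}
\int_0^r\rho\,dm\ge m\bar\rho ,
\label{cs}
\end{equation}
with equality for a homogeneous ball. If the two sides are set equal, Eq.~(\ref{main}) has the first integral
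\begin{equation}
\dot R^2=E+\frac{2m}{R}\Big(1-\frac{\bar\rho}{2|\sigma|}\Big)+\frac{{\rm const}}{R^2}.
\label{mean}
\end{equation}
With the constant equal to zero, this is the Friedmann equation of \cite{ms}. For $E=0$ it is also the equation that the loop model imposes on every shell of an inhomogeneous star \cite{fhw}. The difference between the two sides of (\ref{cs}) is what separates the two theories.

To treat the center and the other shells together, define
\begin{gather*}
a=R/r,\qquad y=a^2,\qquad z=aR',\qquad H=\dot a/a,\\
e=E'/r,\qquad \bar e=2E/r^2,\qquad \alpha=4\pi\rho_0^2/|\sigma|,\\
\nu={\cal M}/r^3,\qquad \nu_0=m/r^3 .
\end{gather*}
Then $\rho=\rho_0/(az)$ and $(r^2y)'=2rz$, so that
\begin{align*}
y(t,r)&=2\int_0^1 z(t,r\xi)\,\xi\,d\xi,\\
\nu(t,r)&=\int_0^1\Big(4\pi\rho_0+\frac{\alpha}{az}\Big)(t,r\xi)\,\xi^2d\xi .
\end{align*}
Equation (\ref{main}) and its radial derivative become
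\begin{align}
\ddot y&=\bar e+\frac{2\nu}{a},\label{y}\\
\ddot z&=e+\frac{4\pi\rho_0}{a}+\frac{\alpha}{yz}-\frac{z}{y}\,\frac{\nu}{a}.\label{z}
\end{align}
Conversely, (\ref{z}) integrates to (\ref{y}). Shell focusing is $y=0$ and shell crossing is $z=0$.

We regard (\ref{z}), with $z(0,r)=1$, as an ordinary differential equation in the Banach space $C([0,r_s])$. Its right side is analytic in $(z,\rho_0,e)$ where $\min z>0$. It is bounded and Lipschitz when $z$ and $1/z$ are bounded. There is thus a unique local solution, which depends smoothly on the data and can be continued as long as $z$, $1/z$ and $\dot z$ stay bounded.

A shell is affected only by the shells inside it. In fact, for fixed $r$, the function $\xi\mapsto z(t,r\xi)$ solves the same equation in $C([0,1])$ with rescaled data, and these data depend smoothly and evenly on the parameter $r$. Setting $\xi=1$ shows that $z$ is smooth and even in $r$, and analytic if the data are. The metric is therefore smooth, also at the center, for as long as the solution exists.

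{\it Absence of Singularities} -
The term $\alpha/(yz)$ in (\ref{z}) is a logarithmic barrier at $z=0$. It does not settle the matter by itself. Each reflection from the barrier produces a large pulse in $\nu$, which drives the outer shells toward their own barriers, and we must exclude a runaway.

Suppose that the maximal interval of existence is $[0,T)$ with $T<\infty$. Constants $C$ may depend on $T$ and on the data, but not on $t$ or $r$.

First we exclude shell focusing. By (\ref{cs}) and (\ref{y}),
\[
\ddot y\ge\bar e+\frac{c_1}{y^2},\qquad c_1=\frac{3\min\nu_0^2}{2\pi|\sigma|}>0 .
\]
In particular $\dot y\ge-C$. The function $\frac12\min(\dot y,0)^2+c_1/y$ does not increase when $\dot y\ge0$. When $\dot y<0$ its derivative is $\dot y(\ddot y-c_1/y^2)\le\dot y\bar e\le C$. It is therefore bounded, and there are constants $y_->0$ and $h\ge0$ with
\begin{equation}
y\ge y_-,\qquad H\ge-h .
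\label{lower}
\end{equation}

Next we consider the center. If $\rho_0$, $e$ and $\dot z(0,r)$ are constant, then $z=y$ and $\ddot y=e+2\nu_0/a+c_1/y^2$. By (\ref{lower}) this is bounded on finite intervals, so the homogeneous solution is global. The rescaled data of a general star tend uniformly to constants as $r\to0$. By continuous dependence, there is an $r_1>0$ such that the solution in $r\le r_1$ extends up to and including $t=T$. In particular $\dot y$ is bounded there.

We now control the relative velocity of neighboring shells through
\[
S=\Big[\dot z^2+\frac{2\alpha}{y}\ln\Big(1+\frac1z\Big)\Big]^{1/2}.
\]
From (\ref{z}),
\[
S\dot S=\dot z\Big[e+\frac{4\pi\rho_0}{a}+\frac{\alpha}{y(1+z)}-\frac zy\frac\nu a\Big]-H(S^2-\dot z^2),
\]
in which the singular term has cancelled. Hence
\begin{equation}
\dot S\le |e|+\frac{4\pi\rho_0}{a}+\frac\alpha y+\frac zy\,\frac\nu a+hS .
\label{S}
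\end{equation}
The uncontrolled quantity $\nu/a$ appears here with half the coefficient that it has in (\ref{y}). This factor of one half rules out the runaway, by the following comparison.

Let $\phi>0$, $\dot\phi>0$ and $\ddot\phi\ge0$ for $t\ge t_0$, and let a function $\Sigma$ satisfy
\begin{equation}
\dot z\le\Sigma,\qquad \dot\Sigma\le\Big(C+\vartheta\,\frac z\phi\Big)\ddot\phi,\qquad 0\le\vartheta<1 .
\label{hyp}
\end{equation}
Choose $K\ge C/(1-\vartheta)$ so large that
\begin{equation}
z<K\phi,\qquad \Sigma<K\dot\phi
\label{comp}
\end{equation}
at $t_0$. Then (\ref{comp}) holds at all later times. Indeed, as long as $z\le K\phi$ we have $\dot\Sigma\le K\ddot\phi$. Thus $\dot z\le\Sigma<K\dot\phi$, and $K\phi-z$ increases, so it never reaches zero.

To apply this, take $C_1>0$ with $\dot y+C_1\ge1$ and $\bar e+C_1\ge1$, and put
\begin{align*}
\phi&=y+C_1\big[(t-t_0)+\tfrac12(t-t_0)^2\big],\\
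\Sigma&=S\exp[h(T-t)] .
\end{align*}
Then $\dot\phi\ge1$ and $\ddot\phi\ge1+2\nu/a$. By (\ref{lower}) we may take $t_0$ so close to $T$ that $\phi\le\frac54y$ and $\exp[h(T-t_0)]\le\frac54$. Inequality (\ref{S}) now gives (\ref{hyp}) with $\vartheta=\frac54\cdot\frac54\cdot\frac12=\frac{25}{32}$. One $K$ serves for all $r$, by compactness at $t=t_0$. We conclude that
\begin{equation}
|\dot z|\le S\le C(1+|\dot y|)\qquad(t_0\le t<T).
\label{key}
\end{equation}

Finally we integrate outward. Since $(r^2\dot y)'=2r\dot z$, Eq.~(\ref{key}) gives $|(r^2\dot y)'|\le C(1+|r^2\dot y|)$ on $[r_1,r_s]$. As $\dot y$ is bounded at $r_1$, Gronwall's inequality in $r$ bounds it everywhere. Then $S$ is bounded, and so are $\dot z$, $z$ and $y$. Because $\min\alpha>0$, the inequality $\ln(1+1/z)\le yS^2/(2\alpha)$ bounds $1/z$ as well. The solution can thus be continued past $T$, which is a contradiction.

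Negative times follow by time reversal. A cloud that fills all of space is covered by letting $r_s\to\infty$, since the solutions for different $r_s$ agree where they overlap. We have proved the following.

{\it (I) For all smooth data with $\rho_0>0$ and $E>-1$, on a closed ball or on the whole space, Eq.~(\ref{main}) has a unique smooth solution for $-\infty<t<\infty$. It has $R/r>0$ and $R'>0$ everywhere. The density and the curvature are bounded on every compact set of $(t,r)$, and every dust worldline is complete.}

Positivity of the density cannot be dropped. In an empty layer (\ref{z}) gives $\ddot z\le e$, so $z$ cannot stay positive if $\dot z$ is initially negative enough.

{\it The Bounce} -
We now follow a star of finite $r_s$ to infinite time in two cases:

(a) marginally bound, $E\equiv0$, for which we set $p=2/3$;

(b) unbound with $e>0$ on $[0,r_s]$, for which $p=1$.

\noindent Case (b) is an open set of data. In both cases the density and the velocity remain arbitrary. From here on constants do not depend on any final time, and limits are uniform in $r$.

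By (\ref{y}), $\ddot y\ge2\nu_0/a>0$. While a shell contracts, $a\le1$ and so $\ddot y\ge2\nu_0$. Hence $\dot y>0$ on the whole star after some time $t_0$, and $y\to\infty$. The same holds toward the past, so each shell bounces exactly once.

For $t\ge t_0$ we may take $h=0$ in (\ref{S}). Moreover $e\le C\bar e$ and $4\pi\rho_0/a+\alpha/y\le C\nu/a$. Thus (\ref{hyp}) holds with $\phi=y$, $\Sigma=S$ and $\vartheta=1/2$. The ratios $A=\dot z/\dot y$ and $B=z/y$ therefore satisfy
\begin{equation}
|A|\le K,\qquad 0<B\le K\qquad(t\ge t_0).
\label{AB}
\end{equation}
Note that $[\ln(r^2y)]'=2B/r$ and $[\ln(r^2\dot y)]'=2A/r$. Away from the center, $\ln a$ and $\ln H$ are therefore Lipschitz in $r$, uniformly in time.

Call a radius $r_*$ {\it settled} if $B$ has a positive lower bound on $[0,r_*]$ for all large $t$. On such an interval $\rho=\rho_0/(a^3B)\to0$, so $\nu\to\nu_0$. Multiplying (\ref{y}) by $\dot y$ and integrating gives $\dot a^2=\bar e/2+2\nu_0/a+o(1/a)$. Hence
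\begin{equation}
a/t^p\to a_\infty,\qquad tH\to p\qquad\text{on }[0,r_*],
\label{settled}
\end{equation}
with $a_\infty=(9\nu_0/2)^{1/3}$ in case (a) and $a_\infty=(\bar e/2)^{1/2}$ in case (b). We show that $r_s$ is settled, starting from the center.

Equations (\ref{y}) and (\ref{z}) give
\begin{align*}
\dot B&=2H(A-B),\\
\dot y\,\dot A&=e-A\bar e+\frac\nu a\,(\chi-B-2A),
\end{align*}
where $\chi=4\pi\rho_0(1+\rho/|\sigma|)/\nu$. At the center $A=B=1$ and $\rho\to0$. We can thus choose a late time $t_1$ and a small radius $r_1$ with the following properties on $[0,r_1]$. At $t_1$, both $A$ and $B$ lie in $(\frac12,\frac32)$. Also $\frac12\bar e\le e\le\frac32\bar e$. Lastly, $\rho_0$ is so nearly constant, and $\rho(t_1,r)$ so small, that $|\chi-3|<\frac12$ as long as $\rho$ does not increase.

While $A$ and $B$ stay in $[\frac12,\frac32]$, both $z$ and $y$ grow and $\rho$ decreases. Then $\dot A<0$ at $A=\frac32$ and $\dot A>0$ at $A=\frac12$, while $B$ moves toward $A$. Neither ratio can leave the interval, so $r_1$ is settled.

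To move outward, let $w=az=\rho_0/\rho$. Eliminating $\nu$ between (\ref{y}) and (\ref{z}), we find
\[
\ddot w-2H\dot w+\Big(3H^2-\frac{\bar e}{2a^2}\Big)w=ae+4\pi\rho_0+\frac\alpha w .
\]
With $x=w/t^{3p}$, $\tau=\ln t$ and $\eta=tH$, this becomes
\begin{align*}
&x_{\tau\tau}+(6p-1-2\eta)x_\tau\\
&\quad+\Big[3p(3p-1)-6p\eta+3\eta^2-\frac{\bar e\,t^2}{2a^2}\Big]x\\
&\qquad=t^{2-3p}\Big(ae+4\pi\rho_0+\frac\alpha w\Big).
\end{align*}
Now $w=a^3B$ and $\dot w=Ha^3(B+2A)$. So (\ref{AB}), the limits (\ref{settled}) on $[0,r_1]$ and the Lipschitz bounds show that $x$ and $x_\tau$ are bounded on the whole star at late times.

Let $r_*\ge r_1$ be settled, and let $r_*\le r\le r_*+\delta$. By the Lipschitz bounds, the limits (\ref{settled}) hold there up to errors $O(\delta)$, with constants independent of $r_*$. Therefore
\begin{equation}
\begin{split}
&x_{\tau\tau}+(1+\kappa)x_\tau+\kappa x\\
&\qquad=\omega+O(\delta)+o(1)+t^{2-3p}\alpha/w .
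\end{split}
\label{x}
\end{equation}
Here $\kappa=2/3$ and $\omega=4\pi\rho_0$ in case (a), while $\kappa=2$ and $\omega=a_\infty e$ in case (b). In both cases $\min\omega>0$.

The operator on the left has the Green function $[\exp(-\kappa\tau)-\exp(-\tau)]/(1-\kappa)$, which is nonnegative and has integral $1/\kappa$. The last term of (\ref{x}) is positive. Hence, for a small $\delta$ independent of $r_*$, we have $\liminf x\ge\min\omega/(2\kappa)$, and $r_*+\delta$ is settled. Finitely many steps reach $r_s$.

Equation (\ref{x}) then holds on the whole star without the $O(\delta)$ term, and its last term tends to zero. Thus $x\to\omega/\kappa$ and $x_\tau\to0$, so that $t\dot w/w\to3p$. Since $w=a^2R'$, it follows that $t\dot R'/R'\to p$.

The independent orthonormal components of the curvature are $\ddot a/a$, $H^2-\bar e/(2a^2)$, $H\dot R'/R'-e/(2z)$ and $\ddot R'/R'$. The first three are $O(t^{-2})$ by (\ref{y}) and the limits just found. So is the fourth, by (\ref{trace}). Together with time reversal, this gives our second result.

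{\it (II) In cases (a) and (b) each shell bounces exactly once. As $t\to\pm\infty$, uniformly on the star, $R/(r|t|^p)\to a_\infty$, and both $t\dot R/R$ and $t\dot R'/R'$ tend to $p$. Moreover $\rho=O(|t|^{-3p})$, $\dot\rho=O(|t|^{-3p-1})$, and the curvature is $O(t^{-2})$.}

{\it The Exterior} -
Take any star of finite $r_s$ from (I), and write
\[
R_s(t)=R(t,r_s),\quad \gamma=\sqrt{1+E(r_s)},\quad \beta=\gamma+\dot R_s .
\]
The null expansions of its surface are proportional to $\dot R_s\pm\gamma$, so the surface is trapped when $\beta<0$.

Outside we use the outgoing light rays that leave the surface at $t=U$, with affine parameter $\lambda\ge0$:
\begin{equation}
ds^2=-F\,dU^2-2\,dU\,d\lambda+P^2d\Omega^2 .
\label{ext}
\end{equation}
This metric is nondegenerate wherever $P>0$, whatever the sign of $F$. Its Ricci scalar is $-F_{\lambda\lambda}+2(1-|\nabla P|^2-2P\Box P)/P^2$, where the derivatives refer to the $(U,\lambda)$ plane. The vacuum equation ${\cal R}=0$ is therefore
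\begin{equation}
(P^2F)_{\lambda\lambda}+2PP_{\lambda\lambda}F=2+4P_UP_\lambda+8PP_{U\lambda}.
\label{vac}
\end{equation}
We impose, at $\lambda=0$,
\begin{equation}
F=1,\qquad F_\lambda=0,\qquad P=R_s,\qquad P_\lambda=\beta .
\label{match}
\end{equation}
The surface is then ruled by radial geodesics with proper time $U$. Its unit normal is $n=\partial_\lambda-\partial_U$, and $n(P)=\gamma$. The same is true on the inner side, so both fundamental forms are continuous. There is no surface layer, and the matched metric has Lipschitz first derivatives in Gaussian coordinates.

For given $P>0$, Eq.~(\ref{vac}) is a linear ordinary differential equation for $F$ along each ray. It has a unique smooth solution for all $\lambda\ge0$ with the initial values (\ref{match}). It remains to choose $P$.

Let $I$ be any closed set of times on which $\beta>0$. Choose a smooth function $b(U)>0$ that equals $\beta$ near $I$. Let $\psi$ be smooth, with $0\le\psi\le1$, $\psi(\xi)=\xi$ for small $\xi$, and $\psi(\xi)=0$ for $\xi\ge1$. We set
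\begin{equation}
P=R_s+b\lambda+(\beta-b)\,\ell\,\psi(\lambda/\ell),
\label{P}
\end{equation}
with $\ell=R_s/[1+(\beta-b)^2]$. This satisfies (\ref{match}), and $P\ge R_s/2$.

Outside the layer $\{b\ne\beta,\ \lambda<\ell\}$, the radius $P$ is linear in $\lambda$. With $du=dU/b$ the metric there becomes
\begin{gather}
ds^2=-f\,du^2-2\,du\,dP+P^2d\Omega^2,\nonumber\\
f=b^2F-2bP_U=1-\frac{2\mu(u)}{P}+\frac{q(u)}{P^2}.
\label{vaidya}
\end{gather}
The last equality holds because ${\cal R}=0$ now reads $(P^2f)_{PP}=2$. This is a Vaidya metric with tidal charge \cite{dadhich,gd}.

Near $I$ the conditions (\ref{match}) give $f=\gamma^2-\dot R_s^2$ and $f_P=-2\ddot R_s$ on the surface. Using (\ref{main}), we get
\begin{equation}
\mu={\cal M}(U,r_s),\qquad q=2\mu R_s-R_s^2(\dot R_s^2-\gamma^2+1),
\label{muq}
\end{equation}
and $dq/dU=2R_s\,d\mu/dU$. For a homogeneous star these formulas reduce to those of \cite{sengupta}.

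{\it Global Structure} -
Extend the functions $U$ and $\lambda$ to the star by $U=t$ and $\lambda=0$. Along a future-directed causal curve $dU\ge0$. Outside the star we also have
\[
\zeta\equiv d\lambda+\tfrac12F\,dU\ge0,\qquad P^2d\Omega^2\le2\zeta\,dU .
\]
On a bounded range of $U$, Eq.~(\ref{vaidya}) gives $|F|\le C(1+\lambda)$. Hence $\ln(1+\lambda)+CU$ is nondecreasing along the curve, for a suitable $C$.

It follows that the causal curves joining two given points lie in a compact set. By the two inequalities above, and by (\ref{ltb}) inside the star, their coordinate lengths are uniformly bounded. They therefore form a compact family, which is Leray's definition of global hyperbolicity.

The same inequalities show that a causal curve on which $U$ is bounded either has an endpoint or runs to $\lambda=\infty$. The latter can happen only toward the future. A geodesic that has an endpoint can be continued, since the connection is locally bounded and the coordinate length is finite.

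Now let the star be of type (a) or (b). By (II), $\beta\to\gamma\pm\sqrt{\gamma^2-1}>0$ as $U\to\pm\infty$. We include all large $|U|$ in $I$, so that the layer is bounded in both $U$ and $\lambda$. From (II) and (\ref{muq}), $\mu\to M$ and $d\mu/dU=O(|U|^{-3p-1})$, so $q$ is bounded. For large $|U|$ and all $P\ge R_s$ we then have
\begin{equation}
f\to1,\qquad f_u,\ f_P,\ \ddot R_s=O(|U|^{-2p}).
\label{decay}
\end{equation}
The spacetime is thus asymptotically flat, with mass $M$. Its curvature invariants are bounded, in the star by (II), in the layer by compactness, and elsewhere by (\ref{vaidya}).

Consider an inextendible causal geodesic with affine parameter $l$ and future-directed tangent $k$. For a vector field $Z$, the energy $\varepsilon=-g(Z,k)$ obeys
\[
d\varepsilon/dl=-\tfrac12({\cal L}_Zg)(k,k).
\]
In the region (\ref{vaidya}), causality gives $k^u\ge0$ and $k^P+\frac12fk^u\ge0$. By the preceding discussion there are three ways in which the geodesic can run off.

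Suppose first that $U$ stays bounded and $\lambda\to\infty$. The geodesic eventually lies in (\ref{vaidya}), with $u$ and $f_u$ bounded and $f\ge1/2$. For $Z=\partial_u$ we have $\varepsilon=fk^u+k^P\ge k^u/4$ and $d\varepsilon/dl=\frac12f_u(k^u)^2$. Hence $|d\ln\varepsilon|\le C\,du$, and $\varepsilon$ is bounded. As $k^P\le\varepsilon$, reaching $P=\infty$ takes infinite $l$.

Suppose next that $U\to+\infty$. For large $U$ take $Z=\partial_t$ inside the star and
\[
Z=\beta^{-1}\partial_u+\dot R_s(U)\,\partial_P
\]
outside. The two fields agree on the surface, so $\varepsilon$ is continuous however often the geodesic crosses it. Inside, $dU/dl=\varepsilon$, and $d\varepsilon/dl\le0$ because both expansion rates are positive by (II). Outside,
\[
\varepsilon=\beta^{-1}\big(k^P+\tfrac12fk^u\big)+\Big(\frac{f}{2\beta}+\dot R_s\Big)k^u .
\]
The last coefficient tends to $\frac12\lim\beta>0$, so $k^u$ and $|k^P|$ are at most $C\varepsilon$. Furthermore,
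\begin{align*}
{\cal L}_Zg={}&-Z(f)\,du^2-2(f\,du+dP)\,d(\beta^{-1})\\
&-2\,du\,d\dot R_s+2P\dot R_s\,d\Omega^2 .
\end{align*}
The last term is nonnegative. Each of the others contains a factor $du$, with a coefficient $O(U^{-2p})$ by (\ref{decay}). Thus, both inside and outside,
\[
d\ln\varepsilon\le C\,U^{-2p}\,dU .
\]
Since $2p>1$, the energy is bounded. As $dU/dl\le C\varepsilon$, reaching $U=\infty$ takes infinite $l$.

Suppose finally that $U\to-\infty$ toward the past. We use the same $Z$. The interior rates and $\dot R_s$ are now negative, which is the favorable sign in this direction, and the same estimate applies. This proves our third result.

{\it (III) For every star in (I) of finite radius, Eqs.~(\ref{ext})--(\ref{P}) give a vacuum exterior, matched without a surface layer, such that the whole spacetime is globally hyperbolic. In cases (a) and (b), with $I$ containing all large $|U|$, the spacetime is also asymptotically flat, its curvature invariants are bounded, and every timelike or null geodesic is complete in both directions.}

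{\it Horizon Formation} -
Choose data that obey the classical relation $\dot R^2=E+2m/R$, with $\beta(0)>0$. For $1/|\sigma|=0$, the solution of (\ref{main}) is then the Tolman-Bondi solution of General Relativity. Suppose that its surface becomes trapped before any singularity forms, as happens for the Oppenheimer-Snyder ball. By continuous dependence on $1/|\sigma|$ and on the data, the same happens on the brane for all large $|\sigma|$ and all nearby data. By scaling, large $|\sigma|$ means $M^2|\sigma|\gg1$. In particular, an open set of the complete spacetimes in (III) contains trapped surfaces.

Let $U_H$ be the first positive zero of $\beta$. Since $\beta\le C(U_H-U)$, the retarded time $u=\int_0^UdU/\beta$ diverges as $U\to U_H$. In this limit the functions (\ref{muq}) converge and $f(R_s)\to0$. The exterior thus settles to a black hole of horizon radius $R_s(U_H)$, which tends to the Schwarzschild black hole as $M^2|\sigma|\to\infty$.

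We may include $[0,U_H-\delta]$ in $I$, with $\delta$ as small as we like. Given any retarded time $u_1>0$, there is therefore a complete spacetime in (III) that coincides with this collapse for $0\le u\le u_1$. No signal from the trapped surface of the star reaches infinity before $u_1$. The bounce becomes visible afterward, so this black hole has a finite lifetime.

A permanent event horizon is also possible. Keep $P=R_s+\beta\lambda$ for $0\le U\le U_H$. Continue it to later times as any smooth positive function obeying (\ref{match}), and solve (\ref{vac}). Then $U=U_H$ is an event horizon, and by (I) the star behind it is regular forever. This extends the picture of \cite{ms} to inhomogeneous stars, now with a true vacuum exterior. We do not claim that this last exterior is geodesically complete.

{\it Final Comments} -
Like Refs.~\cite{ms,sengupta}, we have solved the projected equations (\ref{sms}). The absence of Weyl flux is an assumption about the bulk, and it makes (\ref{main}) nonlocal in $r$. For analytic data it is realized by an actual bulk. Indeed, with the extrinsic curvature fixed by the junction condition, Eq.~(\ref{trace}) and the conservation of the dust are the Gauss and Codazzi constraints. Analytic solutions of these constraints are induced by a local analytic solution of the five-dimensional Einstein equations, for either sign of the normal \cite{dr}. An analytic cloud filling all of space therefore has a bulk near every point of the brane. We have not constructed a global bulk, nor a bulk across a sharp stellar surface, which may be impossible \cite{cg}.

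The vacuum equation does not determine the exterior, so the lifetime of the black hole is a free choice here and not a prediction. When the surface is trapped, the Weyl term in the layer violates the null convergence condition. The bound on the density depends on the data and need not be close to $2|\sigma|$. For bound stars we have proved regularity for all time and global hyperbolicity, but completeness only of the dust worldlines.

The closest work on the brane is that of Sengupta and Singha \cite{sengupta}, who matched a homogeneous bouncing star to Vaidya regions with tidal charge. Vaidya exteriors on the brane go back to \cite{gd}. Casadio and Germani \cite{cg} used the no-flux condition for positive tension, with a homogeneous core and a perturbative atmosphere. They could not follow the atmosphere through the rebound of the core.

In other theories, nonsingular collapse has been obtained for homogeneous stars in loop quantum gravity \cite{lmyz} and in quasi-topological gravity \cite{bueno}. Trapped regions of finite lifetime within one asymptotic region appear in \cite{hayward,hrs}. For inhomogeneous stars, corrections that depend on the mean density, as in (\ref{mean}), give no protection against shell crossing \cite{fhw,fgr}. The idea that a correction depending on the local density should cure this is due to Fazzini and Sherif \cite{fs}. They postulated a first-order equation for marginally bound dust, different from (\ref{main}), and evolved decreasing profiles numerically. A logarithmic barrier is also known to prevent crossing in a regularization of nonrelativistic pressureless flow in one dimension \cite{cs}. In our case the local term comes from the brane equations themselves. To our knowledge, (I) is the first proof, in a relativistic theory of gravity, that both singularities are absent for all spherical dust data of positive density.

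\end{document}
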